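# $\mathbb Q$-smoothings of $\mathbb Q$-Calabi–Yau 3-folds and $\mathbb Q$-Fano 3-folds of Fano index 1 via normal bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short common proof of Minagawa's two $\mathbb Q$-smoothing theorems. We embed a cyclic cover of the 3-fold in a product of projective spaces so that the first cohomology of its normal bundle vanishes. An explicit Čech cocycle at each singular point then shows that the family of invariant embedded deformations has smooth total space.

## 0. Introduction

Let $X$ be a normal complex projective 3-fold with isolated log terminal singularities. We write $i(X)$ for the least positive integer such that $i(X)K_X$ is Cartier.

**Definition 0.1.** A *$\mathbb Q$-smoothing* of $X$ is a proper flat family over a disk whose central fiber is $X$ and whose other fibers have at most cyclic quotient singularities.

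**Definition 0.2.**

1. $X$ is *$\mathbb Q$-Calabi–Yau* if $K_X$ is torsion and the associated cyclic cover $Y$, called the *global canonical cover*, satisfies $H^1(Y,\mathcal O_Y)=0$.
2. $X$ is *$\mathbb Q$-Fano of Fano index 1* if $-K_X$ is ample and the largest integer dividing $-i(X)K_X$ in $\operatorname{Pic}X$ is $i(X)$.
3. A singularity of $X$ is *ordinary* if its local canonical cover embeds equivariantly in some $(\mathbb C^e,0)$ as a complete intersection whose equations are invariant under the covering group.

The condition on $H^1$ is the convention of [Mi]. When it fails, $Y$ is smooth by [Ka, Theorem 8.3], and the constant family is a $\mathbb Q$-smoothing.

We reprove the following two theorems of Minagawa [Mi].

**Main Theorem 1.** *A $\mathbb Q$-Calabi–Yau 3-fold with ordinary terminal singularities admits a $\mathbb Q$-smoothing if its global canonical cover is $\mathbb Q$-factorial.*

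**Main Theorem 2.** *Every terminal $\mathbb Q$-Fano 3-fold of Fano index 1 admits a $\mathbb Q$-smoothing.*

The proofs in [Mi] combine three ingredients:

- (a) unobstructedness theorems [Na1], [Na2], [Gr] and the $T^1$-lifting criterion;
- (b) the local non-vanishing theorem of Namikawa and Steenbrink [NS, Theorem 1.1], which rests on the mixed Hodge theory of isolated singularities;
- (c) an induction over successive deformations, which in the Calabi–Yau case needs the openness of $\mathbb Q$-factoriality.

Taro Sano extended both theorems along the same lines [Sn1], [Sn2]. For Gorenstein varieties, Friedman and Laza [FL] avoid (c) at hypersurface singularities by finding families with smooth total space, and Tenie [Te] develops this for complete intersections. Imagi [Im] avoids (a) by stratifying deformation spaces. These works go beyond the statements above, and all of them use local Hodge theory as in (b).

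Our proof uses none of (a), (b), (c). It goes through the following statement.

**Theorem 0.3.** *Let $Y$ be a projective 3-fold with isolated rational complete intersection singularities which satisfies one of the following conditions:*

- (CY) *$\omega_Y\simeq\mathcal O_Y$, $H^1(Y,\mathcal O_Y)=0$, and $Y$ is $\mathbb Q$-factorial;*
- (F) *$\omega_Y^{-1}$ is ample.*

*Let a finite group $G$ act on $Y$. Suppose that the stabilizer $G_q$ of each singular point $q$ acts trivially on $T^1_Y\otimes\mathbb C(q)$. Then $Y$ has a $G$-equivariant smoothing over a disk, with $G$ acting trivially on the disk.*

Besides standard facts on duality, cyclic covers and Hilbert schemes, we use resolution of singularities, Kawamata–Viehweg vanishing, the Lefschetz $(1,1)$-theorem, and Reid's theorem that a Gorenstein terminal 3-fold singularity is an isolated hypersurface double point [Re]. In case (F) we also use a global vanishing theorem of Akizuki–Nakano type, as [Mi] does.

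Several ideas are borrowed. The use of divisor classes spanning $H^1(\Omega^1)$, and its combination with $\mathbb Q$-factoriality on a resolution, come from [Na1] and [NS, Proposition 1.2]. Smoothing by means of a smooth total space is as in [FL, Lemma 1.9] and [Te]. Proposition 2.1 is an explicit dual counterpart of (b). Our contribution is its elementary proof, together with the embedding that lets one diagram chase give both unobstructedness and the smoothing directions.

In §1 we construct the embedding and prove unobstructedness. In §2 we write down the local cocycle. In §3 we prove Theorem 0.3 and Main Theorem 1, together with the log terminal versions [Mi, Theorems 3.3 and 4.2]. In §4 we prove Main Theorem 2, including the index bound that is quoted in [Mi]. In §5 we give two examples.

**Notation.** We put $T^1_Y=\mathcal Ext^1(\Omega^1_Y,\mathcal O_Y)$. The fiber of a sheaf $\mathcal F$ at a point $y$ is $\mathcal F(y)=\mathcal F\otimes\mathbb C(y)$. Coherent cohomology is taken in the Zariski topology.

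## 1. Unobstructedness

Let $Y$ and $G$ be as in Theorem 0.3. Put $\omega=\omega_Y$, $\Sigma=\operatorname{Sing}Y$ and $V=Y\setminus\Sigma$. We have $H^2(Y,\mathcal O_Y)=0$, by Serre duality in case (CY) and by Kawamata–Viehweg vanishing in case (F).

Blow up $\Sigma$ and then resolve. This gives a projective resolution $\nu:\tilde Y\to Y$ which is an isomorphism over $V$, such that $E=\nu^{-1}(\Sigma)_{\rm red}$ is a simple normal crossing divisor and $\mathfrak m_q\mathcal O_{\tilde Y}$ is invertible for each $q\in\Sigma$. It need not be equivariant. In case (F) we use the following result.

**Theorem 1.1** (Guillén, Navarro Aznar, Puerta; Steenbrink [St]). *If $L$ is an ample line bundle on $Y$, then*
$$H^j\bigl(\tilde Y,\Omega^i_{\tilde Y}(\log E)(-E)\otimes\nu^*L\bigr)=0\qquad\text{for } i+j>3.$$

For an embedding of $Y$ in a smooth variety $P$, with ideal sheaf $I$, set
$$\mathcal A=(I/I^2)\otimes\omega,\qquad \mathcal B=\Omega^1_P|_Y\otimes\omega,\qquad \mathcal C=\Omega^1_{\tilde Y}\otimes\nu^*\omega .$$
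The sheaves $\mathcal A$, $\mathcal B$ and $N=(I/I^2)^\vee$ are locally free on $Y$. On $V$ we have the conormal sequence
$$0\to\mathcal A|_V\to\mathcal B|_V\to\mathcal C|_V\to0 .$$
We denote its connecting maps by $\delta$.

**Lemma 1.2.** *There is a $G$-equivariant closed embedding of $Y$ in a product $P$ of projective spaces such that*

1. *$H^2(Y,\mathcal B)=0$;*
2. *$\delta:H^1(V,\mathcal C)\to H^2(V,\mathcal A)$ vanishes on the image $M$ of $H^1(\tilde Y,\mathcal C)$.*

*Proof.* The space $M$ does not depend on the embedding, so we describe it first.

In case (F), restriction to $V$ factors through $H^1(\tilde Y,\Omega^1_{\tilde Y}(\log E)\otimes\nu^*\omega)$. This group is dual to $H^2(\tilde Y,\Omega^2_{\tilde Y}(\log E)(-E)\otimes\nu^*\omega^{-1})$, which vanishes by Theorem 1.1. Hence $M=0$. Choose one very ample line bundle $L_1$ with $H^1(Y,L_1)=0$.

In case (CY), fix a trivialization of $\omega$. The singularities are rational, so $H^2(\tilde Y,\mathcal O_{\tilde Y})=0$. By the Lefschetz $(1,1)$-theorem, $H^1(\tilde Y,\Omega^1_{\tilde Y})$ is spanned by Chern classes of line bundles. By $\mathbb Q$-factoriality, every line bundle on $V$ has a positive power that extends to $Y$. Moreover, every line bundle on $Y$ is a difference of very ample ones with vanishing $H^1$. We can therefore choose very ample $L_1,\dots,L_k$ with $H^1(Y,L_i)=0$ such that the classes $c_1(L_i|_V)$ span $M$.

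In both cases the $L_i$ define an embedding $\phi$ of $Y$ in a product $P_0$ of projective spaces. The embedding
$$Y\to P=\prod_{g\in G}P_0,\qquad y\mapsto(\phi(gy))_{g\in G}$$
is equivariant when $G$ permutes the factors. Each $c_1(L_i|_V)$ comes from $H^1(P,\Omega^1_P)$, which proves (2).

By the Euler sequences, $T_P|_Y$ is the quotient of a direct sum of bundles $g^*L_i$ by a trivial bundle. Since $H^1(Y,g^*L_i)=H^2(Y,\mathcal O_Y)=0$, we get $H^1(Y,T_P|_Y)=0$. This is Serre dual to (1). ∎

We fix this embedding. For $q\in\Sigma$ put
$$Y_q=\operatorname{Spec}\mathcal O_{Y,q},\qquad V_q=Y_q\setminus\{q\},\qquad \tilde Y_q=\tilde Y\times_YY_q .$$
Let $\mathcal F$ be locally free on $Y$. As $Y$ is Cohen–Macaulay, $H^i_q(\mathcal F)=0$ for $i<3$. Thus $H^1(V_q,\mathcal F)=0$. Since $H^2(V_q,\mathcal F)=H^3_q(\mathcal F)$, the local cohomology sequence reads
$$0\to H^2(Y,\mathcal F)\to H^2(V,\mathcal F)\to\bigoplus_{q\in\Sigma}H^2(V_q,\mathcal F)\to H^3(Y,\mathcal F).\tag{1}$$

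We call a class in $H^2(V_q,\mathcal A)$ *resolvable* if it equals $\delta(\alpha_q|_{V_q})$ for some $\alpha_q\in H^1(\tilde Y_q,\mathcal C)$.

**Proposition 1.3.** *If $\beta\in H^2(V,\mathcal A)$ restricts to a resolvable class on every $V_q$, then $\beta=0$.*

*Proof.* Write $\beta|_{V_q}=\delta(\alpha_q|_{V_q})$. The image of $\beta$ in $H^2(V,\mathcal B)$ vanishes on each $V_q$, so it is zero by (1) and Lemma 1.2(1). Hence $\beta=\delta\alpha$ with $\alpha\in H^1(V,\mathcal C)$.

Since $H^1(V_q,\mathcal B)=0$, the map $\delta$ is injective on $H^1(V_q,\mathcal C)$. Therefore $\alpha|_{V_q}=\alpha_q|_{V_q}$, and $\alpha$ has zero boundary in
$$H^2_E(\tilde Y,\mathcal C)=\bigoplus_{q\in\Sigma}H^2_{\nu^{-1}(q)}(\tilde Y_q,\mathcal C).$$
So $\alpha$ extends to $\tilde Y$, and $\delta\alpha=0$ by Lemma 1.2(2). ∎

**Corollary 1.4.** *We have $H^1(Y,N)=0$. Hence $\operatorname{Hilb}(P)$ is smooth at $[Y]$, with tangent space $H^0(Y,N)$.*

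*Proof.* The zero class is resolvable, so (1) and Proposition 1.3 give $H^2(Y,\mathcal A)=0$. This group is dual to $H^1(Y,N)$. For a local complete intersection, $H^0(Y,N)$ is the tangent space of the Hilbert scheme and $H^1(Y,N)$ is an obstruction space [Ko, I.2]. ∎

## 2. Isolated complete intersection singularities

**Proposition 2.1.** *For each $q\in\Sigma$ there is a nonzero class $\sigma_q\in H^2(V_q,\omega)$, annihilated by $\mathfrak m_q$, such that $f\otimes\sigma_q\in H^2(V_q,\mathcal A)$ is resolvable for every $f\in I_q$ with $df(q)=0$.*

*Proof.* Write $(R,\mathfrak m)=(\mathcal O_{Y,q},\mathfrak m_q)$, and trivialize $\omega$ on $Y_q$.

*Step 1: the class $\sigma_q$.* Take affine coordinates $x_1,\dots,x_n$ on $P$ centered at $q$. They generate the invertible ideal $\mathfrak m\mathcal O_{\tilde Y_q}$, so they define a morphism $\nu^{-1}(q)\to\mathbb P^{n-1}$. Its image has dimension at most 2. After a general linear change of coordinates, the image misses $\{x_1=x_2=x_3=0\}$, and $x_1,x_2,x_3$ are linearly independent in $\mathfrak m/\mathfrak m^2$. The latter means that, for $a_i\in R$,
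$$a_1x_1+a_2x_2+a_3x_3\in\mathfrak m^2\ \Longrightarrow\ a_1,a_2,a_3\in\mathfrak m.\tag{2}$$

Below, $i$ and $j$ run over $1,2,3$, and $l$ runs over $1,\dots,n$. Let $W_i\subset\tilde Y_q$ be the open set where $x_i$ generates $\mathfrak m\mathcal O_{\tilde Y_q}$. The $W_i$ cover $\nu^{-1}(q)$, so by properness they cover $\tilde Y_q$. Thus the affine sets $W_i\cap V_q=\{x_i\ne0\}$ cover $V_q$. It follows that $\mathfrak a=(x_1,x_2,x_3)$ is $\mathfrak m$-primary and that $x_1,x_2,x_3$ is a regular sequence.

Since $R$ is singular, $\mathfrak a\neq\mathfrak m$. Lifting a nonzero socle element of $R/\mathfrak a$, we obtain $s\in\mathfrak m\setminus\mathfrak a$ with $s\mathfrak m\subset\mathfrak a$. By (2),
$$s\mathfrak m\subset\mathfrak a\mathfrak m.\tag{3}$$
Let $\sigma_q$ be the Čech class of $s/(x_1x_2x_3)$. For a regular sequence, the map $R/\mathfrak a\to H^3_{\mathfrak m}(R)$ given by $a\mapsto[a/(x_1x_2x_3)]$ is injective. Hence $\sigma_q\ne0$ and $\mathfrak m\sigma_q=0$.

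*Step 2: a decomposition of $s\,df$.* Put $\Omega=\bigoplus_lR\,dx_l$. Let $\xi:\Omega\to\mathfrak m$ be the $R$-linear surjection with $\xi(dx_l)=x_l$. We claim that
$$s\,df=x_1\theta_1+x_2\theta_2+x_3\theta_3\quad\text{for some }\theta_i\in\mathfrak m\Omega\text{ with }\xi(\theta_i)\in\mathfrak m^3.\tag{4}$$

As $f$ vanishes to order at least 2 on $P$, we have $df\in\mathfrak m\Omega$. By Euler's formula, $\sum_lx_l\,\partial f/\partial x_l-2f$ vanishes to order at least 3. Since $f=0$ in $R$, this gives $\xi(df)\in\mathfrak m^3$. By (3) we can write
$$s\,df=\sum_ix_i\theta_i',\qquad s\,\xi(df)=\sum_ix_ic_i,\qquad\text{with }\theta'_i\in\mathfrak m\Omega,\ c_i\in\mathfrak m^3.$$
Then $\sum_ix_i(\xi(\theta_i')-c_i)=0$. Exactness of the Koszul complex gives a skew-symmetric matrix $(a_{ij})$ over $R$ with
$$\xi(\theta'_i)-c_i=\sum_ja_{ij}x_j .$$
The left side lies in $\mathfrak m^2$, so $a_{ij}\in\mathfrak m$ by (2). Choose $\eta_{ij}=-\eta_{ji}\in\Omega$ with $\xi(\eta_{ij})=a_{ij}$, and put
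$$\theta_i=\theta'_i-\sum_jx_j\eta_{ij}.$$
Skew-symmetry gives $\sum x_i\theta_i=s\,df$. Also $\theta_i\in\mathfrak m\Omega$ and $\xi(\theta_i)=c_i$. This proves (4).

*Step 3: the cocycle.* Let $\theta=\sum_lb_l\,dx_l$ be one of the $\theta_i$. On $W_j$ write $t=x_j$ and $x_l=tu_l$ with $u_l$ regular. The pullback of $\theta$ to $W_j$ is
$$t\sum_lb_l\,du_l+\xi(\theta)\frac{dt}{t}.$$
It is divisible by $t^2$, because $b_l\in\mathfrak m$ and $\xi(\theta)\in\mathfrak m^3$. Therefore
$$\alpha_{23}=\frac{\theta_1}{x_2x_3},\qquad\alpha_{31}=\frac{\theta_2}{x_3x_1},\qquad\alpha_{12}=\frac{\theta_3}{x_1x_2}$$
pull back to regular 1-forms on $W_2\cap W_3$, $W_3\cap W_1$ and $W_1\cap W_2$ respectively. As sections of $\mathcal B$ over $\{x_1x_2x_3\neq0\}$, they satisfy
$$\alpha_{23}+\alpha_{31}+\alpha_{12}=\frac{s}{x_1x_2x_3}\,df$$
by (4). Since $df$ pulls back to zero on $\tilde Y_q$, the three forms are a cocycle and define $\alpha_q\in H^1(\tilde Y_q,\mathcal C)$. The same identity says that $\delta(\alpha_q|_{V_q})=f\otimes\sigma_q$. ∎

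## 3. Proof of Main Theorem 1

For $y\in Y$ put
$$Q_y=T^1_Y(y)=\operatorname{coker}\bigl(T_P(y)\to N(y)\bigr).$$
This space is zero unless $y\in\Sigma$.

**Proposition 3.1.** *The evaluation map $H^0(Y,N)\to\bigoplus_{q\in\Sigma}Q_q$ is surjective.*

*Proof.* The part of $H^3_q(\omega)$ annihilated by $\mathfrak m_q$ is $\operatorname{Ext}^3(\mathbb C(q),\omega)$. Its map to $H^3(Y,\omega)=\mathbb C$ is Serre dual to the isomorphism $H^0(Y,\mathcal O_Y)\to\mathbb C(q)$. We may therefore scale each $\sigma_q$ so that its image is $1$.

Let $\lambda$ be a linear form on $\bigoplus Q_q$ which vanishes on the image of $H^0(Y,N)$. By the definition of $Q_q$, there are $f_q\in I_q$ with $df_q(q)=0$ such that $\lambda$ is given by
$$(v_q)\mapsto\sum_q\langle v_q,f_q\rangle,\qquad v_q\in N(q).$$
Consider the image of $(f_q\otimes\sigma_q)_q$ in $H^3(Y,\mathcal A)=H^0(Y,N)^\vee$. Since $\mathfrak m_q\sigma_q=0$, its value on $v\in H^0(Y,N)$ is $\sum_q\langle v(q),f_q\rangle$, which is zero.

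By (1), the classes $f_q\otimes\sigma_q$ are therefore the restrictions of one class $\beta\in H^2(V,\mathcal A)$. They are resolvable by Proposition 2.1, so $\beta=0$ by Proposition 1.3. Thus $f_q\otimes\sigma_q=0$ for every $q$. As $I_q/I_q^2$ is free and $\sigma_q\ne0$, the image of $f_q$ in the fiber $(I/I^2)(q)$ is zero. Hence $\lambda=0$. ∎

*Proof of Theorem 0.3.* Let $q\in\Sigma$ and $w\in Q_q$. Since $G_q$ fixes $w$, its translates define an invariant element of $\bigoplus_{q'\in\Sigma}Q_{q'}$ supported on the orbit of $q$. Lift this element by Proposition 3.1 and average over $G$. This shows that $H^0(Y,N)^G\to Q_q$ is surjective. Consequently
$$T_P(y)\oplus H^0(Y,N)^G\longrightarrow N(y)\tag{5}$$
is surjective for every $y\in Y$.

Let $Z$ be the fixed locus of $G$ in $\operatorname{Hilb}(P)$. A finite group action can be linearized analytically at a smooth fixed point. By Corollary 1.4, $Z$ is thus smooth at $[Y]$ with tangent space $H^0(Y,N)^G$. The group $G$ acts fiberwise on the universal family $\mathcal Y\subset P\times Z$.

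By flatness, $\mathcal Y$ is defined near $(y,[Y])$ by lifts of a minimal system of equations of $Y$. The Jacobian of these lifts is the map (5), up to sign on the second summand. Hence $\mathcal Y$ is smooth along $Y$. By properness we may replace $Z$ by a smooth connected neighborhood of $[Y]$ over which the total space $\mathcal Y$ is smooth.

By generic smoothness, the fibers over a dense Zariski open subset $Z^\circ\subset Z$ are smooth. Pull the family back to a small holomorphic disk whose center maps to $[Y]$ and whose other points map to $Z^\circ$. ∎

We recall the standard properties of cyclic covers [KM, §§2.4, 5.2]. Let $X$ be as in §0. Let $D$ be a Weil divisor of finite order $r$ in $\operatorname{Cl}X$ such that $D-K_X$ is Cartier, and let
$$\pi:Y=\operatorname{Spec}_X\bigoplus_{m=0}^{r-1}\mathcal O_X(-mD)\to X.\tag{6}$$
Then $Y$ is a normal projective variety, and $X=Y/G$ with $G=\mathbb Z/r$. The map $\pi$ is étale over the smooth locus of $X$, and we have $K_Y=\pi^*K_X$ and $\pi^*D\sim0$. Each germ $(Y,q)$, with its $G_q$-action, is the canonical cover of $(X,\pi(q))$. In particular, $Y$ has isolated rational Gorenstein singularities, and they are terminal if those of $X$ are.

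In the $\mathbb Q$-Calabi–Yau case we take $D=K_X$. In the case of Fano index 1 we take $D=K_X+H$, where $H$ is a Cartier divisor with $-i(X)K_X\sim i(X)H$.

**Theorem 3.2.** *Suppose that the singularities of $X$ are isolated, log terminal and ordinary. If $X$ is $\mathbb Q$-Calabi–Yau with $\mathbb Q$-factorial global canonical cover, or $\mathbb Q$-Fano of Fano index 1, then $X$ admits a $\mathbb Q$-smoothing.*

*Proof.* The cover (6) has isolated rational complete intersection singularities and satisfies (CY) or (F). Invariant equations for $(Y,q)\subset(\mathbb C^e,0)$ give an invariant basis of the normal module, and $T^1_{Y,q}$ is an equivariant quotient of that module. So $G_q$ acts trivially on $Q_q$.

Theorem 0.3 gives an equivariant smoothing $\mathcal Y\to\Delta$. Invariants form a direct summand and commute with base change. Hence $\mathcal Y/G\to\Delta$ is proper and flat with fibers $\mathcal Y_t/G$. The central fiber is $X$, and the other fibers are quotients of smooth 3-folds by a cyclic group. ∎

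Main Theorem 1 is the terminal Calabi–Yau case of Theorem 3.2.

## 4. Proof of Main Theorem 2

Let $X$ be a terminal $\mathbb Q$-Fano 3-fold of Fano index 1. By Theorem 3.2, it remains to show that its singularities are ordinary. The next bound is due to Takeshi Sano and Takagi (see [Sa] and [Mi, Theorem 4.3]). We derive it from Serre duality.

**Lemma 4.1.** *We have $i(X)\le2$.*

*Proof.* Let $D=K_X+H$, $r$ and $Y$ be as in (6). Each $\mathcal O_X(mD)$ is a direct summand of $\pi_*\mathcal O_Y$. It is therefore Cohen–Macaulay, and it has no higher cohomology by Kawamata–Viehweg vanishing on $Y$. Thus $\chi(mD)=1$ if $r\mid m$, and $\chi(mD)=0$ otherwise.

Write $H\sim S_1-S_2$, where $S_1$ and $S_2$ are smooth very ample surfaces disjoint from $\operatorname{Sing}X$. Serre duality for Cohen–Macaulay sheaves [KM, Theorem 5.71] and the restriction sequences for $S_1$ and $S_2$ give
$$\begin{aligned}\chi(mD)+\chi((1-m)D)&=\chi(mD)-\chi(mD-H)\\&=\chi\bigl(\mathcal O_{S_1}(mD+S_2)\bigr)-\chi\bigl(\mathcal O_{S_2}(mD+S_2)\bigr).\end{aligned}$$
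Since $D$ is numerically trivial, Riemann–Roch on the two surfaces shows that the last expression is independent of $m$. The left side is positive for $m=0$, hence also for $m=2$. So $r$ divides $2$ or $-1$. In either case $2K_X\sim-2H$ is Cartier. ∎

The following fact is also visible in the classification of terminal singularities.

**Lemma 4.2.** *A terminal 3-fold singularity of index at most 2 is ordinary.*

*Proof.* We may assume that the canonical cover is singular. By [Re] it is a double point $\{f=0\}\subset(\mathbb C^4,0)$, which settles the case of index 1.

For index 2, choose the embedding so that the covering involution $g$ is linear and $f\circ g=\pm f$. Suppose that the sign is negative. Then $f$ vanishes on the fixed subspace of $g$. This subspace must be zero, since $g$ acts freely on the punctured cover. So $g=-1$ and $f$ is odd, which is impossible because $f$ has a nonzero quadratic part. ∎

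Main Theorem 2 follows from Lemmas 4.1 and 4.2 and Theorem 3.2.

## 5. Examples

**Example 1.** For the node $f=x_1^2+x_2^2+x_3^2+x_4^2$, the construction of §2 can be carried out with
$$s=x_4,\qquad\theta_i=2(x_4\,dx_i-x_i\,dx_4).$$
Here $\xi(\theta_i)=0$. The blow-up of the node is a line bundle over a quadric surface, and the cocycle $(\alpha_{ij})$ is pulled back from that surface.

**Example 2.** Proposition 3.1 can fail without $\mathbb Q$-factoriality. Let $Y=\{x_0a+x_1b=0\}\subset\mathbb P^4$, where $a$ and $b$ are general quartics. Its singular points are the 16 nodes $x_0=x_1=a=b=0$. They form a complete intersection of two plane quartics, so they impose only 15 conditions on quintics. Since $N=\mathcal O_Y(5)$, the map $H^0(Y,N)\to\bigoplus Q_q$ is not surjective. For this embedding, part (1) of Lemma 1.2 holds and part (2) fails.
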